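\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cG}{\mathcal G}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{Realizability of Adelic Groups\\ as Profinite Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a product of compact open subgroups of simply connected simple groups over local fields of arbitrary characteristics can be the profinite completion of a finitely generated group only if it is a product of adelic groups. For quasi-split groups of bounded dimension, other than $\SU_3$ in characteristic~$2$, we determine up to commensurability which products occur. In particular the congruence completions of the Picard modular groups in $\SU(2,1)$ do not occur, which answers a question of McReynolds and Spitler.
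\end{abstract}

\tableofcontents

\section{Introduction and overview}

\subsection{Main result}

By a \emph{simple group} over a field we mean a connected, simply connected, absolutely almost simple linear algebraic group. All local fields are non-archimedean. Let $G$ be a simple group over a global field~$k$. Let $S$ be a finite, possibly empty, set of places of $k$ that contains the archimedean ones, and let $\A_k^S$ be the ring of adeles outside~$S$. We call any compact open subgroup of $G(\A_k^S)$ an \emph{adelic group of type $(k,G,S)$}, and we set
$$\rk_S G\ :=\ \sum_{v\in S}\rk_{k_v}G.$$
If this number is positive, the adelic groups of type $(k,G,S)$ are the congruence completions of the $S$-arithmetic subgroups of $G(k)$.

A profinite group is \emph{realizable} if it is isomorphic to the profinite completion of a finitely generated group. It is \emph{virtually realizable} if it has a realizable open subgroup. Open subgroups of realizable groups are realizable, so the second property depends only on the commensurability class. We want to know which adelic groups have it.

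Lubotzky's linearity criterion \cite{Lub88} implies that $\SL_n(\Z_p)$ is not realizable for $n\ge2$. Kassabov and Nikolov \cite{KN} determined the realizable products of non-abelian finite simple groups. Adelic groups over number fields were studied by McReynolds and Spitler \cite{MS1}, \cite{MS2}, following \cite{BMRS}. They proved non-realizability for $\SL_2(\widehat\Z)$ and for several other forms of $\SL_2$. They left open the case of isotropic special unitary groups in three variables over~$\Q$, that is, of the Picard modular groups \cite[Remark 1.4\,(3)]{MS2}, and they did not treat positive characteristic. For a single quasi-split group our result is this:

\begin{thm}\label{main1}
Let $G$ be a quasi-split simple group over a global field~$k$, and let $U$ be an adelic group of type $(k,G,S)$.
\begin{enumerate}
\item[(a)] If $U$ is virtually realizable, then $\rk_SG\ge2$.
\item[(b)] The converse holds, provided that $G$ is not of type ${}^2\!A_2$ in characteristic~$2$.
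\end{enumerate}
\end{thm}

Part (b) follows from known cases of the congruence subgroup problem, and the proviso serves only to keep us within those cases. The content lies in~(a). It shows that the congruence completion of a Picard modular group is never realizable. The same goes for $\SL_2(\widehat{\F_q[t]})$ and, in any rank, for compact open subgroups of the group of all adelic points of a quasi-split group over a function field.

More generally, we need not start from a global field at all. Consider any family $(U_i)_{i\in I}$, where $U_i$ is a compact open subgroup of $G_i(K_i)$ for a simple group $G_i$ over a local field~$K_i$. We call the $U_i$ \emph{local factors}. An \emph{adelic decomposition} of the family consists of a partition $I=\coprod_{j\in J}I_j$ and, for every~$j$, of
\begin{itemize}
\item a type $(k_j,H_j,S_j)$,
\item a bijection $i\mapsto v_i$ from $I_j$ to the set of places of $k_j$ outside~$S_j$, and
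\item isomorphisms $G_i\cong H_j\times k_{j,v_i}$ over isomorphisms of local fields $K_i\cong k_{j,v_i}$,
\end{itemize}
such that $\prod_{i\in I_j}U_i$ becomes an adelic group of type $(k_j,H_j,S_j)$. Our central result needs no assumption on the fields or on the groups:

\begin{thm}\label{main2}
Let $(U_i)_{i\in I}$ be a family of local factors whose product is virtually realizable. Then the family has an adelic decomposition in which each Dynkin diagram occurs for only finitely many~$j$.
\end{thm}

For a product that is already known to be an adelic group over a number field, the global group that we construct is the one in \cite[Theorem 1.7]{MS2}; compare also the adelic superrigidity theorem of Kammeyer and Kionke~\cite{KK}. For quasi-split factors we obtain a classification:

\begin{thm}\label{main3}
Let $(U_i)_{i\in I}$ be a family of local factors. Assume that the $G_i$ are quasi-split and of bounded dimension, and that none of them is of type ${}^2\!A_2$ in characteristic~$2$. Then the following are equivalent:
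\begin{enumerate}
\item[(a)] The group $\prod_{i\in I}U_i$ is virtually realizable.
\item[(b)] There is an adelic decomposition with $J$ finite, such that $H_j$ is quasi-split and $\rk_{S_j}H_j\ge2$ for every~$j$.
\end{enumerate}
\end{thm}

For example, $\prod_i\SL_3(\F_{q_i}[[t]])$ is virtually realizable if and only if the $\F_{q_i}$, counted with multiplicities, are the residue fields at the closed points of finitely many smooth affine curves over finite fields.

In Section~\ref{isotropic} we also decide virtual realizability for all isotropic groups over number fields, except for the $\Q$-forms of $\Sp(2,1)$ with $S=\{\infty\}$. That case, and the anisotropic forms of $\SU(2,1)$ mentioned in \cite[Remark 1.4]{MS2}, are not settled here.

\subsection{Outline of the proof}

Suppose that $\widehat\Gamma=\prod_iU_i$ with $\Gamma$ finitely generated. We first show that, up to central isogeny, the projections to the $U_i$ are the only representations of $\Gamma$ with compact open closure in a simple group over a local field. Thus the set $I$ can be read off from~$\Gamma$.

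Next we perturb the projection to $U_i$ until it is defined over a global subfield of~$K_i$. A small perturbation still belongs to the index~$i$. Pink's strong approximation theorem \cite{Pin00} then attaches a further index to every place at which the new representation is bounded. Applied to pairs of global representations, the same theorem shows that the resulting subsets of $I$ are equal or disjoint. This gives the adelic decomposition. Specializing to a global field before applying strong approximation is a familiar device, used for instance in~\cite{LL}. Here the specialization has to retain a prescribed local quotient.

The construction also produces a finitely generated Zariski dense subgroup of an $S_j$-arithmetic subgroup of $H_j(k_j)$ with \emph{property FAb}: none of its subgroups of finite index surjects onto~$\Z$. As in \cite{MS2}, we obtain the rank condition by excluding such subgroups. For groups acting on trees or on real hyperbolic space of dimension at most $3$ this can be done by topology. For $\SU(2,1)$ it is the step that was missing in~\cite{MS2}.

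There we take a non-zero homomorphism from a congruence subgroup to $\Z$ and suppose that all its Hecke translates vanish on the given subgroup~$\Delta$. The associated cocycles of $\Delta$ on Hecke orbits are then coboundaries, and a spectral gap bounds them uniformly. By equidistribution the bound passes to a cocycle of the real Lie group, which however is unbounded on~$\Delta$.

Finally, the sum of the numbers $\rk_{S_j}H_j$ can be recovered from a zeta function that depends only on the local factors. This yields Theorem~\ref{main1}.

\subsection{Structure of the article}

Section~\ref{rankone} concerns subgroups of real and complex hyperbolic lattices and can be read on its own. Section~\ref{prelim} assembles the results on simple groups that we use, chiefly from \cite{Pin98} and~\cite{Pin00}. The three theorems above are proved in Section~\ref{proofs}. Section~\ref{isotropic} treats isotropic groups over number fields that need not be quasi-split.

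\section{Subgroups of lattices of rank one}\label{rankone}

In this section $G$ is an isotropic simple group over $\Q$ such that $\cG:=G(\R)$ is either $\SU(n,1)$ with $n\ge2$ or $\Spin(n,1)$ with $n\ge4$. By \cite{Tit66} it is the special unitary group of a hermitian form over an imaginary quadratic field, respectively the spin group of a quadratic form over~$\Q$. We will prove:

\begin{prop}\label{thin}
No finitely generated Zariski dense subgroup of an arithmetic subgroup of $G(\Q)$ has property FAb.
\end{prop}

Restricting Hecke translates to an \emph{arithmetic} subgroup of a smaller group is a known method, see Burger and Sarnak \cite{BS} and Venkataramana~\cite{Ven}. Inducing cocycles from non-uniform lattices of rank one is due to Shalom~\cite{Sha}. We combine these ideas with a spectral gap theorem of Salehi Golsefidy.

\subsection{An unbounded cocycle}

There is a compact open subgroup $C\subset G(\A_\Q^{\{\infty\}})$ such that $\Lambda:=G(\Q)\cap C$ admits a non-zero homomorphism $c:\Lambda\to\Z$. In the unitary case this is due to Shimura \cite[\S8]{Shi}, see also~\cite{Wal}. In the orthogonal case it is due to Millson~\cite{Mil}, see also~\cite{Lub96}. After shrinking $C$ we may assume that $\Lambda$ is neat.

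Let $X$ be the symmetric space of~$\cG$, scaled to have maximal sectional curvature~$-1$, and fix a point $o\in X$. Integrals and norms on $\Lambda\backslash\cG$ refer to the invariant probability measure.

\begin{lem}\label{primitive}
There is a continuous function $f:X\to\R$ with $f(\lambda x)=f(x)+c(\lambda)$ for all $\lambda\in\Lambda$, such that for every $r>0$ the function
$$m_r(h)\ :=\ \sup\bigl\{|f(x)-f(ho)| : d(x,ho)\le r\bigr\}$$
lies in $L^2(\Lambda\backslash\cG)$.
\end{lem}

\begin{proof}
The manifold $\Lambda\backslash X$ is the union of a compact set and finitely many disjoint cusps. As $\Lambda$ is neat, each cusp is the quotient of a horoball $N\times[0,\infty)$ by the lattice $\Lambda\cap N$ in a maximal unipotent subgroup $N\subset\cG$. By Malcev's theorem the restriction of $c$ to this lattice extends to a continuous homomorphism $\ell:N\to\R$. On the horoball we set $f(u,t):=\ell(u)$, where $t$ is the distance from its boundary. Functions with the required transformation law are the sections of a bundle of affine lines over $\Lambda\backslash X$, so a partition of unity extends $f$ from the cusps to all of~$X$.

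At depth $t$ the gradient of $f$ has length $O(e^t)$, and hence $m_r=O(e^t)$. The cross-section of the cusp has volume proportional to $e^{-Qt}$, where $Q=2n$ in the unitary case and $Q=n-1$ in the orthogonal case. Since $Q>2$, the function $m_r^2$ is integrable.
\end{proof}

Let $\pi$ be the representation of $\cG$ on $L^2(\Lambda\backslash\cG)$ by right translation. For $g\in\cG$ define a continuous function on $\Lambda\backslash\cG$ by
$$b_g(h)\ :=\ f(hgo)-f(ho).$$
Then $|b_g|\le m_r$ whenever $d(o,go)\le r$, and $b_{gg'}=b_g+\pi(g)b_{g'}$. Moreover $b_g=0$ if $g$ fixes~$o$.

\begin{lem}\label{unbounded}
For any infinite finitely generated subgroup $\Delta\subset\Lambda$, the function $\delta\mapsto\|b_\delta\|$ is unbounded on~$\Delta$.
\end{lem}

\begin{proof}
Suppose that it is bounded by~$B$. Let $r$ be the maximum of $d(o,so)$ over a finite set of generators $s$ of~$\Delta$. The numbers $d(o,\delta o)$ are unbounded, and they change by at most $r$ when $\delta$ is replaced by~$\delta s^{\pm1}$. Hence for every $g\in\cG$ there is $\delta\in\Delta$ with $|d(o,go)-d(o,\delta o)|\le r$. The stabilizer of $o$ acts transitively on every sphere around~$o$. We can therefore write $g=\kappa\delta g'$ with $\kappa o=o$ and $d(o,g'o)\le r$. It follows that $\|b_g\|\le B+\|m_r\|$.

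A bounded cocycle with values in a unitary representation is a coboundary. So there is $\xi\in L^2(\Lambda\backslash\cG)$ with $b_g=\pi(g)\xi-\xi$ for all~$g$. The function $h\mapsto f(ho)-\xi(h)$ on $\cG$ is then invariant under all right translations, and hence constant, up to sets of measure zero. But left translation by $\lambda\in\Lambda$ adds $c(\lambda)$ to it. This contradicts $c\ne0$.
\end{proof}

\subsection{Hecke operators}

Fix a prime $p$ such that $C=C_p\times C^p$ with $C_p\subset G(\Q_p)$, and set $\Lambda_p:=G(\Q)\cap(G(\Q_p)\times C^p)$. This is a lattice in $\cG\times G(\Q_p)$. Both factors are non-compact, so by strong approximation $\Lambda_p$ is dense in each of them. For $a\in\Lambda_p$ consider the finite set $\Omega_a:=\Lambda\backslash\Lambda a\Lambda\subset\Lambda\backslash\cG$ and the operator
$$(T_a\Phi)(h)\ :=\ \frac1{|\Omega_a|}\sum_{\omega\in\Omega_a}\Phi(\omega h)$$
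on functions on $\Lambda\backslash\cG$. It preserves integrals and commutes with right translations. The following equidistribution statement is well known, see \cite{BS} and~\cite{COU}.

\begin{lem}\label{equi}
For any continuous function $\Phi\ge0$ on $\Lambda\backslash\cG$ we have $\liminf\,(T_a\Phi)(1)\ge\int\Phi$ as $a\in\Lambda_p$ tends to infinity in $G(\Q_p)$.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $\Phi$ has compact support. Set $Y:=\Lambda_p\backslash(\cG\times G(\Q_p))$. Then $L^2(\Lambda\backslash\cG)$ is the space of $C_p$-invariants in $L^2(Y)$, and $T_a$ is translation by $a^{-1}\in G(\Q_p)$ followed by the orthogonal projection to that space. Since $\Lambda_p$ is dense in~$\cG$, the only $G(\Q_p)$-invariants in $L^2(Y)$ are the constants. By the theorem of Howe and Moore~\cite{HM}, the functions $T_a\Phi$ thus converge weakly to $\int\Phi$. They are uniformly equicontinuous, so they converge pointwise.
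\end{proof}

\begin{lem}\label{upper}
For every $g\in\cG$ the numbers $(T_a|b_g|^2)(1)$ are bounded independently of~$a$.
\end{lem}

\begin{proof}
Set $W:=\{w\in\cG: d(o,wo)\le1\}$ and $\Phi:=4m_r^2$ with $r:=d(o,go)+1$. For $w\in W$ both $ho$ and $hgo$ lie within distance $r$ of $hwo$, so $|b_g(h)|^2\le\Phi(hw)$. Hence $(T_a|b_g|^2)(1)\le(T_a\Phi)(w)$. Now average over $w\in W$. The fibers of $W\to\Lambda\backslash\cG$ have bounded size, so the average is at most a constant times $\int T_a\Phi=\int\Phi<\infty$.
\end{proof}

\subsection{Spectral gap}

We need the following case of \cite[Theorem 1]{SG}.

\begin{thm}\label{gap}
Let $\Delta\subset\GL_m(\Q)$ be generated by a finite set~$\Sigma$. Assume that its Zariski closure is connected and semisimple and that its closure $\overline\Delta$ in $\GL_m(\Q_p)$ is compact. Then there is a constant $M$ such that
$$\|\xi\|^2\ \le\ M\sum_{s\in\Sigma}\|s\xi-\xi\|^2$$
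for all $\xi\in L^2(\overline\Delta)$ of integral zero.
\end{thm}

By the Peter--Weyl theorem the same inequality holds in every continuous finite dimensional unitary representation of~$\overline\Delta$, for all $\xi$ orthogonal to the invariants.

\begin{proof}[Proof of Proposition \ref{thin}]
Suppose that $\Delta$ is such a subgroup with property FAb. After passing to a subgroup of finite index we have $\Delta\subset\Lambda$. Let $\Sigma$ and $M$ be as in Theorem~\ref{gap}.

Take any $a\in\Lambda_p$. The group $\Delta$ acts on $\Omega_a$ from the right. The stabilizer of $\omega=\Lambda g$ is $\Delta_\omega=\Delta\cap g^{-1}C_pg$, so the action extends continuously to~$\overline\Delta$. For $\delta\in\Delta_\omega$ we have $g\delta g^{-1}\in\Lambda$ and
$$b_\delta(\omega)\ =\ f(g\delta o)-f(go)\ =\ c(g\delta g^{-1}).$$
This is a homomorphism $\Delta_\omega\to\Z$, and so it vanishes by property FAb.

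Choose a point $\omega_0$ in each $\Delta$-orbit and set $\xi(\omega_0\delta):=b_\delta(\omega_0)$. By the vanishing just proved and the identity $b_{\delta\delta'}(\omega)=b_\delta(\omega)+b_{\delta'}(\omega\delta)$, this is a well-defined function on~$\Omega_a$, and
$$b_\delta(\omega)\ =\ \xi(\omega\delta)-\xi(\omega)\qquad\text{for all }\omega\in\Omega_a,\ \delta\in\Delta.$$
Subtracting a constant on each orbit, we make $\xi$ orthogonal to the invariants. Let $\|\ \|_a$ be the $L^2$-norm for the uniform probability measure on~$\Omega_a$. For every $\delta\in\Delta$ we obtain
$$(T_a|b_\delta|^2)(1)\ =\ \|b_\delta\|_a^2\ \le\ 4\|\xi\|_a^2\ \le\ 4M\sum_{s\in\Sigma}(T_a|b_s|^2)(1).$$
By Lemma~\ref{upper} the right hand side is at most a constant $B$ that depends neither on $a$ nor on~$\delta$. Letting $a$ tend to infinity, we deduce from Lemma~\ref{equi} that $\|b_\delta\|^2\le B$ for all $\delta\in\Delta$. This contradicts Lemma~\ref{unbounded}.
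\end{proof}

\section{Preliminary results on simple groups}\label{prelim}

The facts in this section are known. We state them in the form needed later and include short proofs where convenient.

\subsection{Local factors}

Let $G$ be a simple group over a local field~$K$. Every open subgroup of $G(K)$ is Zariski dense. The next lemma goes back to Riehm~\cite{Rie}.

\begin{lem}\label{normal}
A normal subgroup $N$ of an open subgroup $V\subset G(K)$ is either central in $G$ or open.
\end{lem}

\begin{proof}
Suppose that $N$ is not central. Its Zariski closure is normal in~$G$, and hence equal to~$G$. Let $\mathfrak g$ be the Lie algebra of $G$ and set $\mathfrak a:=\sum_{x\in N}(1-\Ad x)\mathfrak g$. By Zariski density $G$ stabilizes $\mathfrak a$ and acts trivially on $\mathfrak g/\mathfrak a$. Over an algebraic closure, $\mathfrak a$ therefore contains all root spaces and the brackets of opposite root spaces. These span~$\mathfrak g$, because the coroots of a simply connected group generate the cocharacter lattice. Hence there are $x_1,\ldots,x_m\in N$ such that the map
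$$V^m\to N,\qquad (u_1,\ldots,u_m)\mapsto\prod_\nu u_\nu x_\nu u_\nu^{-1}x_\nu^{-1}$$
has surjective derivative at the identity. Its image contains a neighborhood of $1$ by the implicit function theorem.
\end{proof}

\begin{thm}[{\cite[Corollary 0.3]{Pin98}}]\label{isom}
Any topological isomorphism between local factors $V\subset G(K)$ and $V'\subset G'(K')$ is induced by an isomorphism $G\to G'$ over an isomorphism of local fields $K\to K'$.
\end{thm}

\begin{lem}\label{approx}
\begin{enumerate}
\item[(a)] Let $k\subset K$ be a dense global subfield and $Y$ an affine scheme of finite type over~$k$. Then the points with coordinates algebraic over $k$ are dense in $Y(K)$.
\item[(b)] The group $G$ has a model over a dense global subfield of~$K$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) take $y\in Y(K)$ and replace $Y$ by the reduced closure of the image of~$y$. Since $K/k$ is separable, $Y$ is smooth at~$y$. A neighborhood of $y$ thus has an \'etale morphism to an affine space over~$k$, which is a local homeomorphism on $K$-points. The preimages of $k$-rational points are algebraic over $k$ and come arbitrarily close to~$y$.

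For (b) choose any dense global subfield~$k$. The group $G$ descends to a semisimple group scheme over $Y=\Spec R$ for a finitely generated $k$-subalgebra $R\subset K$. The scheme of isomorphisms between this family and the constant family $G$ is smooth over $Y\times K$ by \cite[Exp.~XXIV, \S1]{SGA3}. The points of $Y(K)$ whose fiber is isomorphic to $G$ therefore form a non-empty open set. Now apply~(a).
\end{proof}

\subsection{Minimal triples}

Let $G$ be a simple group over a field~$F$, with center $Z$ and adjoint group~$G^\ad$. The commutator map of $G$ factors through a morphism $G^\ad\times G^\ad\to G$. For a subgroup $\Delta\subset G^\ad(F)$ we let $\Delta'\subset G(F)$ denote the subgroup generated by the image of $\Delta\times\Delta$.

\begin{lem}\label{lift}
Let $\Gamma$ be finitely generated and $\rho:\Gamma\to G^\ad(F)$ a homomorphism. Then on some subgroup $\Gamma_0$ of finite index $\rho$ lifts to a homomorphism $\sigma:\Gamma_0\to G(F)$. The intersection $\sigma(\Gamma_0)\cap\rho(\Gamma)'$ has finite index in $\rho(\Gamma)'$.
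\end{lem}

\begin{proof}
The cokernel of $G(F)\to G^\ad(F)$ embeds in the flat cohomology group $H^1(F,Z)$, which is abelian of finite exponent. So the preimage $\widetilde\Delta\subset G(F)$ of $\rho(\Gamma)$ maps onto a subgroup of finite index of $\rho(\Gamma)$, with finite kernel $Z(F)$. Being finitely generated and linear, $\widetilde\Delta$ is residually finite. A subgroup of finite index that meets $Z(F)$ trivially yields~$\sigma$. The last assertion holds because $\widetilde\Delta$ contains $\rho(\Gamma)'$, and contains $\sigma(\Gamma_0)$ with finite index.
\end{proof}

Now let $F$ be a finite product of global fields of the same characteristic. By a simple group $G$ over $F$ we mean a simple group over each factor. Let $\Delta\subset G^\ad(F)$ be a finitely generated subgroup that is Zariski dense over each factor. A \emph{weak quasi-model} of $(F,G,\Delta)$ consists of
\begin{itemize}
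\item a subring $E\subset F$, itself a product of fields, over which $F$ is finite,
\item a simple group $H$ over~$E$, and
\item an isogeny $\varphi:H^\ad\times_EF\to G^\ad$ with nowhere vanishing derivative,
\end{itemize}
such that $\Delta\subset\varphi(H^\ad(E))$. Any isogeny from an adjoint group is injective on points, so we may view $\Delta$ as a subgroup of $H^\ad(E)$. The triple $(F,G,\Delta)$ is \emph{minimal} if in every weak quasi-model $E=F$ and $\varphi$ is an isomorphism.

\begin{thm}[Pink]\label{pink}
\begin{enumerate}
\item[(a)] There is a weak quasi-model $(E,H,\varphi)$ such that $(E,H,\Delta)$ is minimal.
\item[(b)] Assume that $(F,G,\Delta)$ is minimal. Let $S$ be the finite set of places of $F$ that are archimedean or at which $\Delta$ is unbounded. Then the closure of $\Delta'$ in $G(\A_F^S)$ is open.
\item[(c)] Let $G$ instead be a simple group over a local field~$K$, and let $\Delta\subset G^\ad(K)$ be compact and Zariski dense. Then there are a local subfield $E\subset K$, a simple group $H$ over~$E$, an isogeny $\varphi:H^\ad\times_EK\to G^\ad$, and a compact subgroup $\Delta_1\subset H^\ad(E)$, such that $\Delta=\varphi(\Delta_1)$ and the closure of $\Delta_1'$ in $H(E)$ is open.
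\end{enumerate}
\end{thm}

These are \cite[Theorem 3.6]{Pin98}, \cite[Theorem 0.2]{Pin00}, and \cite[Theorem 0.2]{Pin98}, respectively. They hold for all types and all characteristics.

\subsection{Adelic groups}

\begin{lem}\label{locglob}
If two simple groups $G$, $H$ over a global field $k$ are isomorphic over $k_v$ for all $v\notin S$, then these isomorphisms can be chosen so as to induce an isomorphism $G(\A_k^S)\cong H(\A_k^S)$.
\end{lem}

\begin{proof}
For almost all $v$ the groups of integral points of $G$ and $H$ are hyperspecial. Any two hyperspecial subgroups of $G(k_v)$ are conjugate under $G^\ad(k_v)$, see \cite[2.5 and 3.9.1]{Tit79}.
\end{proof}

\begin{prop}\label{csp}
Assume that $\rk_SG\ge2$. Assume also that either $k$ is a number field and $G$ is isotropic, or $G$ is quasi-split and not of type ${}^2\!A_2$ in characteristic~$2$. Then adelic groups of type $(k,G,S)$ are virtually realizable.
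\end{prop}

\begin{proof}
Let $\Lambda\subset G(k)$ be an $S$-arithmetic subgroup. It is finitely generated by \cite[Theorem 5.11]{PR} and~\cite{Beh}. Its closure in $G(\A_k^S)$ is open by strong approximation \cite[Theorem 7.12]{PR}, \cite{Pra}. The kernel of the map from $\widehat\Lambda$ to this closure is finite by \cite{Ser70}, \cite{Rag76}, \cite{Rag86}, \cite{PrR}. Any open subgroup of $\widehat\Lambda$ that meets this kernel trivially is both realizable and adelic.
\end{proof}

\section{Proof of the main result}\label{proofs}

In the first three subsections we prove Theorem~\ref{main2}, and in the fourth we deduce Theorems \ref{main1} and~\ref{main3}. Any open subgroup of $U:=\prod_iU_i$ contains one that is obtained by shrinking finitely many factors. Such a change does not affect adelic decompositions. We may therefore assume that $U=\widehat\Gamma$ for a finitely generated group~$\Gamma$. We view each $U_i$ as a subgroup of $U$ and write $\mathrm{pr}_i:U\to U_i$ for the projection.

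\subsection{Local representations}

\begin{lem}\label{fab}
The group $\Gamma$ has property FAb.
\end{lem}

\begin{proof}
Otherwise some open subgroup $\prod_iV_i$ of $U$ has a non-zero continuous homomorphism to~$\Z_2$. The commutator subgroup of $V_i$ is open by Lemma~\ref{normal}, so this homomorphism vanishes on every~$V_i$. But the $V_i$ generate a dense subgroup.
\end{proof}

By a \emph{local representation} we mean a homomorphism $\rho:\Gamma\to G^\ad(K)$, for a simple group $G$ over a local field~$K$, such that $\rho(\Gamma)$ is bounded and the closure of $\rho(\Gamma)'$ in $G(K)$ is open. It extends uniquely to a continuous homomorphism $\widehat\rho:U\to G^\ad(K)$.

\begin{prop}\label{index}
For any local representation $\rho$ there are a unique $i\in I$ and an isomorphism $\alpha:G_i\to G$ over an isomorphism of local fields $K_i\to K$, such that $\widehat\rho$ is the composite
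$$U\xrightarrow{\ \mathrm{pr}_i\ }U_i\xrightarrow{\ \alpha\ }G(K)\longrightarrow G^\ad(K).$$
\end{prop}

We call $i$ the \emph{index} of~$\rho$. It is the only element of $I$ with $\widehat\rho(U_i)\ne1$.

\begin{proof}
Let $\sigma$ be as in Lemma~\ref{lift}. The closure of its image is compact and open. Hence on some open subgroup $V=\prod_iV_i$ of $U$ we obtain a continuous lift $\widehat\sigma:V\to G(K)$ of $\widehat\rho$ with open image. Each $\widehat\sigma(V_i)$ is normal in this image, and they cannot all be central. By Lemma~\ref{normal} some $\widehat\sigma(V_i)$ is thus open. The kernel of $\widehat\sigma|V_i$ is then not open, so it is finite by the same lemma.

Choose an open normal subgroup $N\subset U_i$ that lies in $V_i$ and meets this kernel trivially. By Theorem~\ref{isom} the map $\widehat\sigma|N$ is induced by an isomorphism $\alpha$ as in the statement. Let $\bar\alpha:U_i\to G^\ad(K)$ be the resulting homomorphism. For $x\in N$ and $u\in U$ with $i$-th component $u_i$ we have
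$$\widehat\rho(u)\,\widehat\rho(x)\,\widehat\rho(u)^{-1}\ =\ \widehat\rho(u_ixu_i^{-1})\ =\ \bar\alpha(u_i)\,\widehat\rho(x)\,\bar\alpha(u_i)^{-1}.$$
Since $\widehat\rho(N)$ is Zariski dense and $G^\ad$ has trivial center, it follows that $\widehat\rho(u)=\bar\alpha(u_i)$. This formula also shows that $i$ is unique.
\end{proof}

\subsection{Global representations}

By a \emph{global representation} we mean a homomorphism $\rho:\Gamma\to H^\ad(k)$ with Zariski dense image, for a simple group $H$ over a global field~$k$, such that $(k,H,\rho(\Gamma))$ is minimal. Two of them are isomorphic if they correspond under an isomorphism of algebraic groups over an isomorphism of fields. Choose representatives
$$\rho_j:\Gamma\to H_j^\ad(k_j),\qquad j\in J,$$
of the isomorphism classes. Let $S_j$ be the set of places of $k_j$ that are archimedean or at which $\rho_j(\Gamma)$ is unbounded, and let $P$ be the set of pairs $(j,v)$ with $v\notin S_j$. For any such pair, Theorem~\ref{pink}\,(b) shows that $\rho_j$ induces a local representation over~$k_{j,v}$. Let $i(j,v)$ be its index. We will show that $(j,v)\mapsto i(j,v)$ is a bijection $P\to I$.

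\begin{lem}\label{pairs}
Let $(j,v)$ and $(l,w)$ be distinct elements of $P$ such that $k_j$ and $k_l$ have the same characteristic. Then the closure of the image of $\Gamma$ in $H_j^\ad(k_{j,v})\times H_l^\ad(k_{l,w})$ contains the image of an open subgroup of $H_j(k_{j,v})\times H_l(k_{l,w})$.
\end{lem}

\begin{proof}
For $j=l$ this follows directly from Theorem~\ref{pink}\,(b). For $j\ne l$ it suffices to show that the triple over $k_j\times k_l$ defined by $(\rho_j,\rho_l)$ is minimal. A weak quasi-model $(E,H,\varphi)$ of it induces one over each factor. Hence $E$ surjects onto $k_j$ and onto~$k_l$, and $\varphi$ is an isomorphism. If $E$ were a field, $\rho_j$ and $\rho_l$ would be isomorphic. Thus $E=k_j\times k_l$.
\end{proof}

\begin{lem}\label{inj}
The map $P\to I$ is injective.
\end{lem}

\begin{proof}
Suppose that two distinct pairs have the same index. By Proposition~\ref{index} the two local fields are isomorphic, and the closure in Lemma~\ref{pairs} lies in the graph of an isomorphism. This contradicts that lemma.
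\end{proof}

\begin{lem}\label{surj}
The map $P\to I$ is surjective.
\end{lem}

\begin{proof}
Fix $i\in I$, and let $p$ be the residue characteristic of~$K_i$. The group $U_i$ is topologically finitely generated and has an open normal pro-$p$ subgroup. The Frattini subgroup of the latter is therefore open. Inside it choose an open normal subgroup $N$ of $U_i$ such that $U_i/N$ is not abelian. Then no proper closed subgroup of $U_i$ surjects onto $U_i/N$.

By Lemma~\ref{approx}\,(b) we may assume that $G_i$ is defined over a dense global subfield $F\subset K_i$. Apply Lemma~\ref{approx}\,(a) to the scheme $\Hom(\Gamma,G_i)$ and its $K_i$-point given by~$\mathrm{pr}_i$. After a finite extension of $F$ inside $K_i$ we find a homomorphism $\theta:\Gamma\to G_i(F)$ with $\theta(s)\in\mathrm{pr}_i(s)N$ for all $s$ in a finite set of generators. Thus $\theta$ extends to a continuous homomorphism $\widehat\theta:U\to U_i$ that is congruent to $\mathrm{pr}_i$ modulo~$N$. By the choice of $N$ it is surjective, so $\theta(\Gamma)$ is Zariski dense. Moreover $\widehat\theta(U_i)$ is not abelian, so its image in $G_i^\ad(K_i)$ is non-trivial.

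By Theorem~\ref{pink}\,(a) the homomorphism $\Gamma\to G_i^\ad(F)$ induced by $\theta$ has the form $\varphi\circ\rho_j$ for some $j\in J$, some embedding $k_j\subset F$, and some isogeny~$\varphi$. Let $v$ be the place of $k_j$ determined by~$K_i$. Since $\varphi$ is a finite morphism and $\theta(\Gamma)$ is bounded, $\rho_j(\Gamma)$ is bounded at~$v$. Hence $(j,v)\in P$. The continuous extension of $\rho_j$ at $v$ is non-trivial on~$U_i$, because its composite with $\varphi$ is. Therefore $i(j,v)=i$.
\end{proof}

Let $I_j$ be the set of all $i(j,v)$ with $v\notin S_j$. The $I_j$ form a partition of~$I$, and Proposition~\ref{index} provides isomorphisms $\alpha_{j,v}:G_{i(j,v)}\to H_j\times k_{j,v}$.

\begin{prop}\label{decomp}
These data form an adelic decomposition. Moreover, for every $j$ the group $H_j(k_j)$ contains a finitely generated Zariski dense subgroup with property FAb that is relatively compact in $H_j(\A_{k_j}^{S_j})$.
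\end{prop}

\begin{proof}
Fix $j$ and set $W_v:=\alpha_{j,v}(U_{i(j,v)})$. The image of $W_v$ in the adjoint group is the closure of $\rho_j(\Gamma)$. For almost all $v$ the isogeny $H_j\to H_j^\ad$ extends to a finite morphism of integral models and $\rho_j(\Gamma)$ consists of integral points. Then so does~$W_v$. Hence $\prod_vW_v$ is a compact subgroup of $H_j(\A_{k_j}^{S_j})$. It contains $\rho_j(\Gamma)'$, so it is open by Theorem~\ref{pink}\,(b). For the second assertion take the image of a lift of $\rho_j$ as in Lemma~\ref{lift}, and use Lemma~\ref{fab}.
\end{proof}

\subsection{Finiteness}

The next result completes the proof of Theorem~\ref{main2}.

\begin{prop}\label{finite}
Each Dynkin diagram occurs for only finitely many $j\in J$.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the split adjoint group scheme over $\Z$ with the given diagram. After splitting $H_j$ over an algebraic closure~$\bar k_j$, each $\rho_j$ in question defines a point of the affine scheme $\Hom(\Gamma,\mathcal H)$, which is of finite type over~$\Z$. It suffices to show that no irreducible component $\Spec R$, with $R$ an integral domain, contains the points of two distinct indices $j$ and~$l$. Suppose that one does. Let $\tau:\Gamma\to\mathcal H(R)$ be the universal homomorphism. Then $\rho_j$ and $\rho_l$ are obtained from $\tau$ by ring homomorphisms $s_j:R\to\bar k_j$ and $s_l:R\to\bar k_l$.

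We first check that $\tau(\Gamma)$ is Zariski dense over the quotient field of~$R$. The coordinate ring of $\mathcal H$ is the union of its saturated $\Z$-submodules that are free of finite rank. Let $f_1,\ldots,f_m$ be a basis of one of them. As $\rho_j(\Gamma)$ is Zariski dense, there are $\gamma_1,\ldots,\gamma_m\in\Gamma$ such that $\det\bigl(f_\mu(\tau(\gamma_\nu))\bigr)$ has non-zero image under~$s_j$. So this determinant is non-zero in~$R$, which proves the density.

By Noether normalization $R$ embeds in the valuation ring of a local field~$K$. Apply Theorem~\ref{pink}\,(c) to the closure of $\tau(\Gamma)$ in $\mathcal H(K)$. It shows that $\tau$ is the composite of a local representation with an isogeny~$\varphi$. By Proposition~\ref{index} and Lemma~\ref{surj} that local representation comes from a global one. Thus $\tau=\varphi\circ\rho_e$ for some $e\in J$ and some embedding $k_e\subset K$.

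Let $\chi$ denote the trace in the adjoint representation, and let $T\subset R$ be the subring generated by all $\chi(\tau(\gamma))$. The function $\chi\circ\varphi$ is a sum of characters of irreducible representations of~$H_e^\ad$. These are all defined over a finite extension of $k_e$ that splits~$H_e$. Hence $T$ lies in a global field, and so every non-zero prime ideal of $T$ has finite index. On the other hand $\chi$ is non-constant in every characteristic, because the roots are distinct non-trivial characters of a maximal torus. By Zariski density $s_j(T)$ and $s_l(T)$ are therefore infinite. It follows that $s_j$ and $s_l$ are injective on~$T$, that the quotient field $F$ of $T$ is a global field, and that $s_j$ and $s_l$ make $k_j$ and $k_l$ into finite extensions of~$F$.

Choose places $v\notin S_j$ and $w\notin S_l$ above the same place of~$F$. For every $\gamma\in\Gamma$ the traces $\chi(\rho_j(\gamma))$ and $\chi(\rho_l(\gamma))$ are the same element of~$F$. So every element of the form $(1,h)$ in the closure considered in Lemma~\ref{pairs} satisfies $\chi(h)=\chi(1)$. By that lemma such $h$ are Zariski dense in~$H_l^\ad$. This is impossible, since $\chi$ is non-constant.
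\end{proof}

\subsection{Quasi-split groups}

\begin{prop}\label{rank}
Let $H$ be a simple group over a global field $k$ that is quasi-split at all places outside~$S$, and let $H^*$ be its quasi-split inner form. Assume that $H(k)$ contains a finitely generated Zariski dense subgroup $\Delta$ with property FAb that is relatively compact in $H(\A_k^S)$. Then $\rk_SH^*\ge2$.
\end{prop}

\begin{proof}
The group $\Delta$ is infinite and discrete in $\prod_{v\in S}H(k_v)$, so $\rk_SH\ge1$. Suppose that $\rk_SH^*\le1$. As $H^*$ has positive rank at every place, $S$ consists of a single place~$v$, and both $H$ and $H^*$ have rank $1$ over~$k_v$. In particular $H$ has type $A_1$ or ${}^2\!A_2$ over~$k_v$.

If $v$ is non-archimedean, $\Delta$ acts with finite stabilizers on the Bruhat--Tits tree of $H(k_v)$. Being finitely generated and infinite, it has a non-trivial free subgroup of finite index. This contradicts property FAb.

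Otherwise $k$ is $\Q$ or imaginary quadratic. If $H$ has type~$A_1$, the associated quaternion algebra splits everywhere, so $H=\SL_2$. A subgroup of finite index of $\Delta$ then lies in $\SL_2(\mathcal O_k)$. For $k=\Q$ it is virtually free. For imaginary quadratic $k$ it fails to have property FAb by \cite[Lemma 6.6]{MS1}, which rests on Scott's compact core theorem.

In the remaining case $k=\Q$ and $H(\R)=\SU(2,1)$. So $H$ is the special unitary group of a central simple algebra of degree $3$ with involution over an imaginary quadratic field. This algebra splits at all finite places, because $H$ is quasi-split there, and hence it splits. Thus $H$ belongs to an indefinite hermitian form in three variables, and such a form is isotropic. Now Proposition~\ref{thin} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Assume (a) and consider the decomposition from Proposition~\ref{decomp}. Since the dimensions are bounded, $J$ is finite by Proposition~\ref{finite}. Each $H_j$ is quasi-split outside~$S_j$, and hence isomorphic to $H_j^*$ at these places. By Lemma~\ref{locglob} we may replace $H_j$ by~$H_j^*$. Then (b) follows from Proposition~\ref{rank}. Note that this implication does not use the assumption on type~${}^2\!A_2$.

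Assume (b). No $H_j$ is of type ${}^2\!A_2$ in characteristic~$2$, because such a group remains of that type at infinitely many places. So each $\prod_{i\in I_j}U_i$ is virtually realizable by Proposition~\ref{csp}. Profinite completion commutes with finite products, and (a) follows.
\end{proof}

To prove Theorem~\ref{main1} we must still compare different adelic decompositions of one family.

\begin{lem}\label{zeta}
For any adelic decomposition with $J$ finite and all $H_j$ quasi-split, the number $\sum_j\rk_{S_j}H_j$ depends only on the family $(K_i,G_i)_{i\in I}$.
\end{lem}

\begin{proof}
For a quasi-split simple group $G$ over a field~$F$, let $F_G$ be the \'etale $F$-algebra that corresponds to the Galois action on the simple roots. Its formation commutes with extension of~$F$, and the number of its simple factors is $\rk_FG$. Consider the product
$$\zeta(s)\ :=\ \prod_{i\in I}\ \prod_L\ (1-q_L^{-s})^{-1},$$
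where $L$ runs through the simple factors of $(K_i)_{G_i}$ and $q_L$ is the order of the residue field of~$L$. It depends only on the family.

Regrouping the factors, we find that $\zeta(s)$ is the product, over all $j$ and all simple factors $E$ of $(k_j)_{H_j}$, of the zeta function of $E$ without the Euler factors above~$S_j$. For number fields and function fields alike, this partial zeta function has a simple pole at $s=1$ and order $m-1$ at $s=0$, where $m$ is the number of places of $E$ above~$S_j$. For fixed $j$ these numbers $m$ add up to $\rk_{S_j}H_j$. Therefore
$$\sum_{j\in J}\rk_{S_j}H_j\ =\ \ord_{s=0}\zeta(s)-\ord_{s=1}\zeta(s).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (b) is contained in Proposition~\ref{csp}. For (a) we may assume that $U$ is a product of local factors $U_v\subset G(k_v)$. This family has the tautological adelic decomposition. By the first half of the proof of Theorem~\ref{main3} it also has one in which $J$ is finite and non-empty and every $H_j$ is quasi-split with $\rk_{S_j}H_j\ge2$. Lemma~\ref{zeta} now shows that $\rk_SG\ge2$.
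\end{proof}

\section{Isotropic groups over number fields}\label{isotropic}

If $G$ is not quasi-split, an adelic group with $\rk_SG=1$ may be virtually realizable. The reason is that $G$ can be isomorphic at all places outside $S$ to a group of higher rank, as observed in \cite[Remark 1.4]{MS2}. We determine when this happens and show that, apart from the undecided case of $\Sp(2,1)$, there is no other reason.

\begin{thm}\label{main4}
Let $G$ be an isotropic simple group over a number field~$k$. If $k=\Q$ and $S=\{\infty\}$, assume that $G(\R)$ is not $\Sp(2,1)$. Then an adelic group of type $(k,G,S)$ fails to be virtually realizable if and only if $S$ consists of one archimedean place and one of the following holds:
\begin{enumerate}
\item[(a)] $k$ is $\Q$ or imaginary quadratic, and $G=\SL_2$.
\item[(b)] $k=\Q$, and $G(\R)$ is $\SU(2,1)$, $\SU(3,1)$, or $\Spin(4,1)$.
\item[(c)] $k=\Q$, and $G=\SL_2(D)$ for a definite quaternion algebra~$D$.
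\end{enumerate}
\end{thm}

By Proposition~\ref{csp} we may assume that $\rk_SG=1$. Then $k$ is $\Q$ or imaginary quadratic, and $S$ consists of its archimedean place. In the imaginary quadratic case $G$ has absolute rank $1$ and is therefore~$\SL_2$. Theorem~\ref{main1} covers $\SL_2$ and the isotropic forms of $\SU(2,1)$, since these groups are quasi-split. By \cite{Tit66} we are left with the following groups over~$\Q$:
\begin{itemize}
\item $\SU(h)$ for a hermitian form of signature $(n,1)$ over an imaginary quadratic field, with $n\ge3$;
\item $\Spin(q)$ for a quadratic form of signature $(n,1)$, with $n\ge4$;
\item $\SU(h)$ for a hermitian form of signature $(n,1)$ over a definite quaternion algebra, with $n\ge3$;
\item a form of~$F_4$.
\end{itemize}
Case (c) is that of $\Spin(q)$ with $n=5$ and $-\det q$ a square. We use the classification of quadratic forms as in \cite[Ch.~IV]{Ser73}. In particular, a real form with $s$ negative squares has Hasse invariant $(-1)^{s(s-1)/2}$.

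\subsection{The realizable cases}

Suppose that $G$ is on this list but does not fall under (b) or~(c). By Lemma~\ref{locglob} and Proposition~\ref{csp} it suffices to find an isotropic group of real rank at least $2$ that is isomorphic to $G$ over every~$\Q_p$.

For a hermitian form over an imaginary quadratic field with $n\ge4$, diagonalize it and change the signs of two positive coefficients. This preserves the discriminant, and hence the form over every~$\Q_p$. The new signature is $(n-2,3)$. Over a quaternion algebra change the sign of one positive coefficient. The forms over $\Q_p$ depend only on the dimension, and the new signature is $(n-1,2)$.

For a quadratic form with $n\ge6$, the signatures $(n,1)$ and $(n-4,5)$ have the same sign of the determinant and the same Hasse invariant. So there is a form of the second signature that is isomorphic to $q$ over every~$\Q_p$. If $n=5$ and $-\det q$ is not a square, choose a prime $p$ and $\lambda\in\Q_p^\times$ with Hilbert symbol $(\lambda,-\det q)_p=-1$. Then $\lambda q$ and $q$ have the same determinant and opposite Hasse invariants at~$p$. Hence there is a form of signature $(3,3)$ that is isomorphic to $\lambda q$ at $p$ and to $q$ at all other primes.

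All these new forms are isotropic by the Hasse--Minkowski theorem, and their groups have real rank at least~$2$. Finally, a form of $F_4$ splits over every~$\Q_p$, so in that case we take the split group.

\subsection{The non-realizable cases}

It remains to treat $\SU(3,1)$, $\Spin(4,1)$, and $\SL_2(D)$. Suppose that an adelic group of type $(\Q,G,\{\infty\})$ is virtually realizable, and consider the decomposition from Proposition~\ref{decomp}. The local fields in the family are the~$\Q_p$, each occurring once, whereas every $I_j$ involves almost all residue characteristics. Hence $J$ has one element, and its type is $(\Q,H,\{\infty\})$ for a group $H$ that is isomorphic to $G$ over every~$\Q_p$. Moreover, an arithmetic subgroup of $H(\Q)$ contains a finitely generated Zariski dense subgroup with property FAb. In particular $H(\R)$ is not compact.

We claim that $H\cong G$. By the Chebotarev density theorem $H$ is an inner form of~$G$. If $G=\SL_2(D)$, then $H=\SL_1(B)$ for an algebra $B$ of degree $4$ with the same invariants as $D$ at all primes. By reciprocity $B\cong M_2(D)$.

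If $G(\R)=\Spin(4,1)$, write $G=\Spin(q)$ and $H=\Spin(q')$ with forms in five variables of determinant~$1$. These forms are isomorphic at all primes, so their real Hasse invariants agree. Since $q$ has four negative squares, $q'$ has zero or four. The first possibility is excluded because $H(\R)$ is not compact. Thus $q'\cong q$.

If $G=\SU(h)$ with $h$ of signature $(3,1)$, the algebra with involution that defines $H$ splits at all finite places, and hence globally. So $H=\SU(h')$ for a form $h'$ in four variables over the same imaginary quadratic field. At a non-split prime the discriminant of such a form is determined by the rank of its group. Hence $h$ and $h'$ have the same discriminant at all primes, and by reciprocity also at infinity. After replacing $h'$ by $-h'$ if necessary, they have the same signature as well. Thus $h'\cong h$.

In all three cases $H\cong G$, which contradicts Proposition~\ref{thin}. This finishes the proof of Theorem~\ref{main4}. \qed

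\end{document}
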